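\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbf 1}
\newcommand{\E}{\mathscr E}
\newcommand{\F}{\mathscr F}
\newcommand{\K}{\mathscr K}
\newcommand{\Pt}{\mathscr P}
\newcommand{\Cl}{\mathscr C}
\newcommand{\Lo}{\mathcal L}
\newcommand{\ee}{\mathfrak e}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Stable processes on convex domains]
{Spectral Gaps and Ground States of Symmetric Stable Processes on Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the isotropic $\alpha$-stable process, $0<\alpha<2$, killed on
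leaving a bounded convex domain. For every such domain in the plane we
determine the spectral gap up to constants depending only on $\alpha$.
Consequently, among planar convex domains of given inradius and diameter,
rectangles have the smallest gap up to a constant factor. Among long domains
of given width they are asymptotically optimal when $\alpha\ge1$. The
estimates extend to elongated convex bodies of revolution. We also show that
the Brascamp--Lieb theorem fails for every $\alpha\in(0,2)$ and $d\ge2$: the
ground state of a convex domain in $\R^d$ need not be log-concave. If
$d+\alpha\ge3$, its superlevel sets need not even be convex.
\end{abstract}
\maketitle

\section{Introduction and Main Results}\label{s1}

Let $(P_t^D)_{t\ge0}$ be the semigroup of the isotropic $\alpha$-stable
process killed on leaving a bounded domain $D\subset\R^d$. It is compact, and
its eigenvalues are $e^{-\lambda_kt}$ with
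$0<\lambda_1<\lambda_2\le\cdots$. The positive $L^2$-normalized eigenfunction
$\phi_1$ belonging to $\lambda_1$ is the ground state. The spectral gap
$\lambda_2-\lambda_1$ is the rate at which the process conditioned to stay in
$D$ reaches equilibrium.

For the Laplacian on a convex domain of diameter $R$ both objects are well
understood. Brascamp and Lieb \cite{BL} proved that $\phi_1$ is log-concave.
From this, Singer, Wong, Yau and Yau \cite{SWYY} derived
$\lambda_2-\lambda_1\ge cR^{-2}$, and Andrews and Clutterbuck \cite{AC} found
the best constant $3\pi^2$. For $\alpha<2$ the two corresponding problems go
back twenty years.

The first is to find the order of the gap on convex domains. It has to involve
the inradius $r$ as well; see \cite{BRSS} for a conjecture based on numerics.
For planar convex domains that are \emph{symmetric in both coordinate axes},
the lower bound $cr^{2-\alpha}R^{-2}$ was proved by Ba\~nuelos and Kulczycki
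\cite{BK2} for $\alpha=1$ and by Dyda and Kulczycki \cite{DK} for all $\alpha$.
The paper \cite{DK} also finds the order of the gap of rectangles, which is
larger than this bound when $\alpha\le1$. These works leave open whether the
symmetry is needed, and whether rectangles give the right order. Without
symmetry one has the much smaller bound $cr^dR^{-d-\alpha}$ of Kwa\'snicki
\cite{Kw1}, which holds for all bounded open sets.

The second problem, raised by Ba\~nuelos, Kulczycki and M\'endez-Hern\'andez
\cite{BKM}, is whether $\phi_1$ is log-concave on convex domains. This is true
for an interval when $\alpha=1$ \cite{BK1}.

We solve the first problem in the plane, and answer the second negatively for
all $d\ge2$. In both cases we regard a long convex domain as a very slowly
narrowing horn, and adapt the method developed by Chen, Kim and Wang \cite{CKW}
for intrinsic ultracontractivity on horn-shaped regions.

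\subsection{Basic setting}\label{s11}
Fix $d\ge2$ and $\alpha\in(0,2)$, and put
\[
 m=d-1,\qquad \gamma=d+\alpha,\qquad \beta=(\gamma-1)\wedge2\in(1,2].
\]
Points of $\R^d=\R\times\R^m$ are written $z=(x,y)$, with dual variable
$\zeta=(\xi,\eta)$. Fourier transforms are unitary. We use
\[
 (-\Delta)^{\alpha/2}u(z)=A\,\mathrm{p.v.}\!\int\frac{u(z)-u(z')}{|z-z'|^{\gamma}}\,dz',
 \qquad \E(u)=\int|\zeta|^\alpha|\hat u(\zeta)|^2\,d\zeta,
\]
where $A=A(d,\alpha)$ is the usual constant. The form domain $\F^D$ is the
closure of $C_c^\infty(D)$ in $H^{\alpha/2}(\R^d)$.

Let $D$ be bounded and convex. Dilating and mollifying, one sees that $\F^D$
consists of all $u\in H^{\alpha/2}(\R^d)$ vanishing a.e.\ off $D$. Extended by
zero, $\phi_1$ is continuous on $\R^d$ and smooth in $D$, where it solves the
eigenvalue equation pointwise; see \cite{RS}. Moreover, $\lambda_1$ and
$\phi_1\in L^2(\R^d)$ depend continuously on the convex domain $D$ in the
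Hausdorff distance. Indeed, a nearby convex domain lies between two dilates of
$D$, so the claim follows from scaling, Rellich's theorem and the simplicity of
$\lambda_1$.

We quote two more facts. The first is the ground state representation
(see \cite{DK}): if $g\phi_1\in\F^D$, then
\begin{equation}\label{e:gsr}
 \E(g\phi_1)-\lambda_1\|g\phi_1\|_2^2=\frac A2\iint_{D\times D}
 \frac{(g(z)-g(z'))^2}{|z-z'|^\gamma}\,\phi_1(z)\phi_1(z')\,dz\,dz'.
\end{equation}
The second is a case of \cite[Theorem 1.1]{CKS}. If $U$ is the unit ball or a
half-space of $\R^n$, $n\ge1$, and $\delta_U$ is the distance to $U^c$, then
the Dirichlet heat kernel satisfies
\begin{equation}\label{e:cks}
 p^U(1,z,z')\simeq\frac{(1\wedge\delta_U(z))^{\alpha/2}(1\wedge\delta_U(z'))^{\alpha/2}}
 {(1+|z-z'|)^{n+\alpha}} .
\end{equation}

Let $B$ be the unit ball of $\R^m$. We denote by $\mu<\mu'$ the first two
Dirichlet eigenvalues of $(-\Delta)^{\alpha/2}$ on $B$, and by $\varphi$ the
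ground state of $B$. By \eqref{e:cks}, $\varphi(y)\simeq(1-|y|)_+^{\alpha/2}$.

\subsection{Main results for convex domains}

\begin{theorem}\label{T1}
There is $c=c(\alpha)>0$ such that every bounded convex domain
$D\subset\R^2$ with inradius $r$ and diameter $R$ satisfies
\[
 \lambda_2-\lambda_1\ge c\begin{cases}
 r\,R^{-1-\alpha},&0<\alpha<1,\\
 r\,R^{-2}\log(R/r),&\alpha=1,\\
 r^{2-\alpha}R^{-2},&1<\alpha<2.\end{cases}
\]
For rectangles the two sides are comparable.
\end{theorem}

This follows from a two-sided estimate for each individual domain. To state it
we normalize the domain.

\begin{definition}\label{d:C}
Let $\Cl$ be the class of bounded convex domains
\[
 D=\{(x,y):x\in I,\ |y-b(x)|<f(x)\},
\]
where $I$ is an open interval of length $L\ge2$, $b:I\to\R^m$ and
$f:I\to(0,1]$, such that $D\subset\R\times B$ and
$\{0\}\times B\subset\overline D$.
\end{definition}

\emph{Every} bounded convex planar domain is similar to a member of $\Cl$; see
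Lemma \ref{l:geo}. So is every convex body of revolution whose length is at
least the diameter of its largest section. For $s\ge1$ let
\[
 \psi(s)=\begin{cases}s^{-\beta},&\gamma\ne3,\\ s^{-2}(1+\log s),&\gamma=3.\end{cases}
\]
The \emph{effective length} of $D\in\Cl$ is the unique $\ell\in[1,L]$ such that
\begin{equation}\label{e:ell}
 \big|\{x\in I:f(x)\ge1-\psi(\ell)\}\big|=\ell .
\end{equation}
Finally, set
\begin{equation}\label{e:sigma}
 \sigma=\begin{cases}
 \hat\varphi(0)^2\int_\R\big((1+s^2)^{\alpha/2}-|s|^\alpha\big)\,ds,&\gamma<3,\\[2pt]
 \hat\varphi(0)^2,&\gamma=3,\\[2pt]
 \frac\alpha2\int_{\R^m}|\eta|^{\alpha-2}|\hat\varphi(\eta)|^2\,d\eta,&\gamma>3.
 \end{cases}
\end{equation}
Note that $\gamma\le3$ means $d=2$ and $\alpha\le1$.

\begin{theorem}\label{T2}
Let $d\ge2$ and $0<\alpha<2$.
\begin{itemize}
\item[$(a)$] For all $D\in\Cl$, with constants depending only on $d$ and $\alpha$,
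\[
 \lambda_2-\lambda_1\simeq\psi(\ell),\qquad \|\phi_1\|_\infty\simeq\ell^{-1/2}.
\]
\item[$(b)$] If $d+\alpha\ge3$, then
\[
 \lim_{L\to\infty}\ \inf_{D\in\Cl,\ |I|=L}\ \frac{\lambda_2(D)-\lambda_1(D)}{\psi(L)}=3\pi^2\sigma,
\]
and the quotient tends to $3\pi^2\sigma$ for the cylinders $(0,L)\times B$.
\end{itemize}
\end{theorem}

Our last result concerns the double cones
\[
 D_H=\{(x,y)\in\R\times\R^m:\ |x|/H+|y|<1\},
\]
which are rhombi when $d=2$.

\begin{theorem}\label{T3}
Let $d\ge2$ and $0<\alpha<2$. For all sufficiently large $H$ the following hold.
\begin{itemize}
\item[$(a)$] The ground state of $D_H$ is not log-concave.
\item[$(b)$] If $d+\alpha\ge3$, it has a superlevel set that is not convex.
\end{itemize}
Both conclusions persist for all convex domains close enough to $D_H$ in the
Hausdorff distance, hence for some smooth strictly convex domains.
\end{theorem}

We know of no earlier sharp gap estimate for convex domains without symmetry
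when $\alpha<2$, and of no earlier counterexample as in Theorem \ref{T3}.

\subsection{Further comments}
\begin{itemize}
\item[(1)] \emph{Horn-shaped regions.} Two ideas come from \cite{CKW}; see also
\cite{Kw2}. The first is that, on a thin set, the Dirichlet condition acts as a
confining potential, so that only a local inequality remains to be proved. The
potential in \cite{CKW} is the killing rate. That is too rough here, because the
gap is of lower order than $\lambda_1$, and we use the first eigenvalue of the
section instead. The second idea is that, far inside a horn, $\phi_1$ is an exit
term times a return term, the upper bound coming from a recursion over shells.
This drives the proof of Theorem \ref{T3}. The tail that we find has the same form
as for fractional Schr\"odinger operators \cite{KK}.

\item[(2)] \emph{The Laplacian on thin domains.} The length \eqref{e:ell} is
modelled on that of Jerison \cite{J} and Grieser and Jerison \cite{GJ}. Theorem
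\ref{T:lim} below is a non-local analogue of the one-dimensional reduction in
those papers and in \cite{FS}. When $\gamma<3$ the limit operator is again
non-local, but of order $1+\alpha$. For the bound on $\|\phi_1\|_\infty$ in the
local case, see \cite{GMS}.

\item[(3)] \emph{What is not proved.} The constants in Theorems \ref{T1} and
\ref{T2}$(a)$ come from compactness and are not explicit. For $d=2$ and
$\alpha<1$ we decide neither the best constant nor the convexity of superlevel
sets. For $d\ge3$ we do not estimate the gap of arbitrary convex domains. The
Appendix shows that the expected bound would imply the Brunn--Minkowski
inequality for $\lambda_1$ in $\R^{d-1}$. That inequality is trivial on the line,
and we know of no proof in higher dimensions.
\end{itemize}

\medskip
Section \ref{s2} contains the confinement and compactness estimates. In Section
\ref{s3} we identify the limit of the spectrum along sequences of long domains.
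Theorems \ref{T1} and \ref{T2} are deduced in Section \ref{s4}, and Theorem
\ref{T3} is proved in Section \ref{s5}.

\medskip\noindent\textbf{Notations.}\
Unless another dependence is indicated, $c$ and $C$ are positive constants
depending only on $d$ and $\alpha$, and $g\simeq h$ means $cg\le h\le Cg$. We write
$\wedge$ for the minimum, and agree that $0\cdot\infty=0$. The Fourier transform
of $u(x,y)$ in $x$ alone is $\tilde u(\xi,y)$.

\section{Compactness of functions with small energy}\label{s2}

The function $\psi$ is decreasing and integrable on $[1,\infty)$, $\psi(1)=1$,
and $s^2\psi(s)$ is non-decreasing. Furthermore, for $s,t\ge1$ and $a>0$,
\begin{equation}\label{e:psi}
 s^{-\beta}\le\psi(s)\le s^{-1},\qquad\psi(st)\le\psi(s)\psi(t),\qquad
 \lim_{s\to\infty}\frac{\psi(s/a)}{\psi(s)}=a^\beta .
\end{equation}
For $D\in\Cl$ let $V=1-f$ on $I$. This function is convex, as we check below. We
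extend it continuously to $\overline I$ and by $+\infty$ elsewhere, and put
\[
 W_D(t)=V(\ell t)/\psi(\ell),\qquad t\in\R .
\]

\begin{lemma}\label{l:geo}
Every bounded convex planar domain of minimal width $2$ is congruent to a member
of $\Cl$. For $d\ge2$ and $D\in\Cl$ the following hold.
\begin{itemize}
\item[(1)] The inradius of $D$ lies in $[c,1]$. In particular $\lambda_2\le C$.
\item[(2)] $V$ is convex, $V(0)=0$, $b$ is locally Lipschitz, and $|b|\le V$,
$|b'|\le|V'|$ a.e.\ on $I$.
\item[(3)] $\ell$ is well defined, $\ell\le L\le\ell/\psi(\ell)$, and
$W_D(t)\ge|t|-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Place the planar domain in the strip $|y|<1$. The support function of
$\overline D-\overline D$ is the width function of $D$, so this set contains the
closed disc of radius $2$ about the origin. Hence $\overline D$ contains a vertical
segment of length $2$, which we translate to $x=0$. The horizontal width is at
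least $2$, and the sections are intervals. Thus $D\in\Cl$.

Now let $D\in\Cl$. If $(x_0,y_0)\in\overline D$ and $x_0\ne0$, then $\overline D$
contains the cone with this apex and base $\{0\}\times B$. Taking $|x_0|=1$ gives
(1). The cones also show that $V(x)\to0$ as $x\to0$ in $I$.

For a unit vector $e\in\R^m$, $f+b\cdot e$ is the support function of the section
in the direction $e$. It is concave in $x$ and at most $1$. So $V\pm b\cdot e$ are
convex and non-negative, and they tend to $0$ at $0$. Their derivatives therefore
both have the sign of $x$. This proves (2).

The function $h(s)=|\{V\le s\}|$ is concave and non-decreasing on $[0,\infty)$, and
$h(1)=L$. Thus $h(\psi(s))-s$ is continuous and strictly decreasing on $[1,L]$, and
has exactly one zero $\ell$ there. Concavity gives
$\ell=h(\psi(\ell))\ge\psi(\ell)L$. Finally, $\{W_D\le1\}$ is an interval of length
$1$ containing $0$, and $W_D(0)=0$. By convexity, $W_D(t)\ge|t|$ for $|t|>1$.
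\end{proof}

Next we separate the energy of the sections from the rest. Let
\[
 k(\xi,\eta)=(\xi^2+|\eta|^2)^{\alpha/2}-|\eta|^\alpha .
\]
This function increases in $|\xi|$. Since $|\eta|^\alpha\ge|\eta|^2|\zeta|^{\alpha-2}$,
\begin{equation}\label{e:k}
 0\le k(\xi,\eta)\le\xi^2(\xi^2+|\eta|^2)^{\alpha/2-1}.
\end{equation}
For complex-valued $v\in L^2(\R^m)$ put
\[
 k_\xi(v)=\int k(\xi,\eta)|\hat v(\eta)|^2\,d\eta,\qquad
 \ee(v)=\int|\eta|^\alpha|\hat v(\eta)|^2\,d\eta-\mu\|v\|_2^2 .
\]
By Plancherel's theorem,
\begin{equation}\label{e:split}
 Q(u):=\E(u)-\mu\|u\|_2^2=\K(u)+\Pt(u),
\end{equation}
where
\[
 \K(u)=\int k_\xi(\tilde u(\xi,\cdot))\,d\xi,\qquad
 \Pt(u)=\int\ee(u(x,\cdot))\,dx=\int\ee(\tilde u(\xi,\cdot))\,d\xi .
\]
Let $\Psi(\xi)=\psi(1/|\xi|)$ for $0<|\xi|\le1$, and $\Psi(\xi)=1$ for $|\xi|>1$. We
write $\|v\|_*$ for the norm of $H^{\alpha/2-1}(\R^m)$, so that $\|v\|_*\le\|v\|_2$.

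\begin{lemma}\label{l:kin}
Let $v\in L^2(\R^m)$ vanish off $B$.
\begin{itemize}
\item[(1)] For all $\xi\in\R$ and $s\ge1$,
$k_\xi(v)\le C\psi(s)(1+s^2\xi^2)\|v\|_*^2$.
\item[(2)] $k_\xi(\varphi)/\Psi(\xi)\to\sigma\in(0,\infty)$ as $\xi\to0$.
\item[(3)] For all $\xi\ne0$, $k_\xi(v)+\ee(v)\ge c\,\Psi(\xi)\|v\|_2^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Pairing $v$ with $e^{-i\eta\cdot y}$ times a fixed cut-off function gives
$|\hat v(\eta)|\le C\|v\|_*$ for $|\eta|\le1$. Hence, by \eqref{e:k},
\[
 k_\xi(v)\le C\xi^2\Big(1+\int_{|\eta|\le1}(\xi^2+|\eta|^2)^{\alpha/2-1}\,d\eta\Big)\|v\|_*^2 .
\]
For $0<|\xi|\le1$ the integral is at most
$C|\xi|^{\gamma-3}+C\int_{|\xi|}^1\rho^{\gamma-4}\,d\rho$, and so
$k_\xi(v)\le C\Psi(\xi)\|v\|_*^2$. For $|\xi|>1$ we get $k_\xi(v)\le C\xi^2\|v\|_*^2$.
The claim follows because $\psi$ decreases and $s^2\psi(s)$ does not decrease.

(2) The function $\hat\varphi$ is bounded and continuous, and $\hat\varphi(0)>0$. If
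$\gamma>3$, then $k/\xi^2\to\frac\alpha2|\eta|^{\alpha-2}$ and
$k/\xi^2\le|\eta|^{\alpha-2}$, which is locally integrable in $\R^m$. So dominated
convergence applies. If $\gamma<3$, then $m=1$, $k(1,\cdot)$ is integrable, and it
applies to
\[
 k_\xi(\varphi)=|\xi|^{1+\alpha}\int k(1,s)|\hat\varphi(|\xi|s)|^2\,ds .
\]
If $\gamma=3$, then $m=\alpha=1$. For fixed $\delta>0$ the region $|\eta|>\delta$
contributes $O(\xi^2)$, whereas
$\int_{-\delta}^\delta k(\xi,\eta)\,d\eta\sim\xi^2\log(1/|\xi|)$. Now let $\delta\to0$.

(3) By monotonicity we may assume $|\xi|\le1$. By (2) and monotonicity,
$k_\xi(\varphi)\ge c\Psi(\xi)$. Write $v=a\varphi+v^\perp$ with $v^\perp$ orthogonal
to $\varphi$. The spectral theorem gives
\begin{equation}\label{e:perp}
 \ee(v)\ge(\mu'-\mu)\|v^\perp\|_2^2 .
\end{equation}
Using (1) with $s=1$, we obtain
\[
 c\Psi(\xi)|a|^2\le k_\xi(a\varphi)\le2k_\xi(v)+2k_\xi(v^\perp)\le2k_\xi(v)+C\ee(v).
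\]
Since $\Psi\le1$, this and \eqref{e:perp} prove (3).
\end{proof}

For $u\in L^2(\R\times B)$ we write $u=a(x)\varphi(y)+u^\perp$, where
$a(x)=\int u(x,y)\varphi(y)\,dy$.

\begin{proposition}\label{p:coer}
Let $D\in\Cl$ and $u\in\F^D$. Then
\begin{gather}
 \Pt(u)\ge\alpha\mu\int V(x)u(z)^2\,dz,\qquad
 \Pt(u)\ge(\mu'-\mu)\|u^\perp\|_2^2,\label{e:pot}\\
 Q(u)\ge c\int\Psi(\xi)\|\tilde u(\xi,\cdot)\|_2^2\,d\xi.\label{e:freq}
\end{gather}
\end{proposition}

\begin{proof}
The section of $D$ at $x\in I$ has first eigenvalue $\mu f(x)^{-\alpha}$, and
$f^{-\alpha}=(1-V)^{-\alpha}\ge1+\alpha V$. This gives the first inequality. The other
two follow by integrating \eqref{e:perp} and Lemma \ref{l:kin}(3).
\end{proof}

\begin{proposition}\label{p:comp}
Let $D_n\in\Cl$ have effective lengths $\ell_n\to\infty$. Let
$u_n=a_n\varphi+u_n^\perp\in\F^{D_n}$ satisfy $\|u_n\|_2=1$ and
$Q(u_n)\le N\psi(\ell_n)$ for some fixed $N$. Then $\|u_n^\perp\|_2\to0$, and the
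profiles
\[
 w_n(t)=\ell_n^{1/2}a_n(\ell_nt)
\]
form a precompact sequence in $L^2(\R)$.
\end{proposition}

\begin{proof}
The first claim follows from \eqref{e:pot}. Since
$|a_n(x)|\le\|u_n(x,\cdot)\|_2$, \eqref{e:pot} also gives
\begin{equation}\label{e:Wn}
 \alpha\mu\int W_{D_n}w_n^2\,dt\le\Pt(u_n)/\psi(\ell_n)\le N .
\end{equation}
By Lemma \ref{l:geo}(3), $\int|t|w_n^2\,dt$ is bounded. If $1\le s\le\ell_n$ and
$|\xi|\ge s$, then $\Psi(\xi/\ell_n)\ge\psi(\ell_n/s)\ge\psi(\ell_n)/\psi(s)$. Hence
\eqref{e:freq} yields $\int_{|\xi|\ge s}|\hat w_n|^2\,d\xi\le CN\psi(s)$. Thus the bounded
sequence $(w_n)$ is tight both in space and in frequency, and the
Kolmogorov--Riesz theorem applies.
\end{proof}

\section{Eigenvalues of long convex domains: general results}\label{s3}

Let $D_n\in\Cl$. Each $W_{D_n}$ is monotone on both half-lines. By Helly's theorem,
along a subsequence
\begin{equation}\label{e:conv}
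 W_{D_n}(t)\to W(t)\in[0,\infty]\qquad\text{for every }t\in\R .
\end{equation}
The limit is convex, and $W(t)\ge|t|-1$. The interior $J$ of $\{W<\infty\}$ is a
non-empty interval, because each $\{W_{D_n}\le1\}$ is a subinterval of $[-1,1]$ of
length $1$. By convexity, on each compact subset of $J$ the convergence is uniform
and the derivatives $W_{D_n}'$ are eventually uniformly bounded.

For such $W$ consider the closed form
\[
 q(w)=\sigma\int|\xi|^\beta|\hat w(\xi)|^2\,d\xi+\alpha\mu\int W(t)w(t)^2\,dt
\]
on the set of $w\in L^2(\R)$ for which it is finite. These functions vanish a.e.\ off
$J$. As $W(t)\ge|t|-1$, the associated operator on $L^2(J)$ has compact resolvent.
Let $\nu_1\le\nu_2\le\cdots$ be its eigenvalues.

\begin{lemma}\label{l:lim}
The space $C_c^\infty(J)$ is a core for $q$, and $\nu_1<\nu_2$. If $\beta=2$, the
non-negative normalized ground state $w_*$ is strictly positive on $J$.
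\end{lemma}

\begin{proof}
Let $q(w)<\infty$ and $\bar t\in J$. For $0<s<1$ put
$w_s(t)=w(\bar t+(t-\bar t)/s)$. As $s\uparrow1$ we have $w_s\to w$ in
$H^{\beta/2}(\R)$, and by convexity
\[
 \int Ww_s^2\,dt\le(1-s)W(\bar t)\|w\|_2^2+\int Ww^2\,dt .
\]
Weak convergence and this bound give $w_s\to w$ in $L^2(J;W\,dt)$ as well. The support
of $w_s$ is contained in $J$. Cutting off at infinity and mollifying proves the first
claim.

If $\beta<2$, then $q(|w|)<q(w)$ whenever $w$ changes sign. If $\beta=2$ and $w$ is a
first eigenfunction, then so is $|w|$. It solves a second order linear differential
equation with continuous coefficients on $J$, and so has no zero there. In both cases
no first eigenfunction changes sign. Hence $\nu_1$ is simple.
\end{proof}

The main result of this section is the following.

\begin{theorem}\label{T:lim}
Let $D_n\in\Cl$ satisfy $\ell_n\to\infty$ and \eqref{e:conv}. Then, for every $j\ge1$,
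\[
 \lim_{n\to\infty}\frac{\lambda_j(D_n)-\mu}{\psi(\ell_n)}=\nu_j .
\]
Moreover, $\ell_n^{1/2}\phi_1^{D_n}(\ell_nt,y)\to w_*(t)\varphi(y)$ in $L^2(\R^d)$.
\end{theorem}

\begin{proof}
We drop the index $n$ from $\ell$, $b$ and $f$. By Lemma \ref{l:kin} and \eqref{e:psi},
\begin{equation}\label{e:mult}
 \frac{k_{\xi/\ell}(\varphi)}{\psi(\ell)}\le C(1+\xi^2),\qquad
 \lim_{n\to\infty}\frac{k_{\xi/\ell}(\varphi)}{\psi(\ell)}=\sigma|\xi|^\beta .
\end{equation}

(i) \emph{Upper bound.} Fix $w\in C_c^\infty(J)$. In this step constants may depend on
$w$ and on the sequence. For a distribution $v$ on $\R^m$ write
$v_{b,f}(y)=f^{-m/2}v((y-b)/f)$. For large $n$ define
\[
 u_n(x,y)=\ell^{-1/2}w(x/\ell)\,\varphi_{b(x),f(x)}(y),\qquad
 u_n^0(x,y)=\ell^{-1/2}w(x/\ell)\,\varphi(y).
\]
Then $u_n$ vanishes off $D_n$, $\|u_n\|_2=\|w\|_2$, and
\[
 \frac{\Pt(u_n)}{\psi(\ell)}
 =\mu\int\frac{(1-\psi(\ell)W_{D_n})^{-\alpha}-1}{\psi(\ell)}\,w^2\,dt
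 \longrightarrow\alpha\mu\int Ww^2\,dt .
\]
By \eqref{e:mult}, $\K(u_n^0)/\psi(\ell)\to\sigma\int|\xi|^\beta|\hat w|^2\,d\xi$.

It remains to estimate $r_n=u_n-u_n^0$. By Lemma \ref{l:geo}(2), for
$x/\ell\in\operatorname{supp}w$,
\[
 |b|+|1-f|+\ell|b'|+\ell|f'|\le C\psi(\ell)\quad\text{a.e.}
\]
The derivatives of $\varphi_{b,f}$ with respect to $b$ and $f$ are
\[
 -f^{-1}(\nabla\varphi)_{b,f}\qquad\text{and}\qquad
 -f^{-1}\big(\tfrac m2\varphi+y\cdot\nabla\varphi\big)_{b,f}.
\]
For $1/2\le f\le1$ they are bounded in $\|\cdot\|_*$, since
$\varphi\in H^{\alpha/2}$ has compact support. Thus $x\mapsto r_n(x,\cdot)$ is a Lipschitz
map into $H^{\alpha/2-1}(\R^m)$, supported in an interval of length $C\ell$, and
\[
 \|r_n(x,\cdot)\|_*+\ell\|\partial_xr_n(x,\cdot)\|_*\le C\ell^{-1/2}\psi(\ell).
\]
As $r_n$ vanishes off $\R\times B$, Lemma \ref{l:kin}(1) with $s=\ell$ and Plancherel's
theorem give
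\[
 \K(r_n)\le C\psi(\ell)\int\big(\|r_n(x,\cdot)\|_*^2+\ell^2\|\partial_xr_n(x,\cdot)\|_*^2\big)\,dx
 \le C\psi(\ell)^3 .
\]
Since $\K^{1/2}$ is a seminorm, we conclude that $u_n\in\F^{D_n}$ and
$Q(u_n)/\psi(\ell)\to q(w)$.

The map $w\mapsto u_n$ is a linear isometry. Hence this convergence is uniform on the unit
sphere of any finite-dimensional subspace of $C_c^\infty(J)$. The min-max principle and
Lemma \ref{l:lim} give $\limsup_n(\lambda_j(D_n)-\mu)/\psi(\ell)\le\nu_j$.

(ii) \emph{Lower semicontinuity.} Let $u_n$ be as in Proposition \ref{p:comp}, and suppose
that $w_n\to w$ in $L^2(\R)$. We claim that
\begin{equation}\label{e:lsc}
 q(w)\le\liminf_{n\to\infty}Q(u_n)/\psi(\ell).
\end{equation}
By \eqref{e:Wn} and Fatou's lemma along a.e.\ convergent subsequences,
$\liminf_n\Pt(u_n)/\psi(\ell)\ge\alpha\mu\int Ww^2\,dt$. Fix $s\ge1$, and let $\K_s$ be the
part of the integral defining $\K$ in which $|\xi|\le s/\ell$. By Lemma \ref{l:kin}(1),
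\[
 \K_s(u_n^\perp)\le C(1+s^2)\psi(\ell)\|u_n^\perp\|_2^2=o(\psi(\ell)).
\]
By \eqref{e:mult},
$\K_s(a_n\varphi)/\psi(\ell)\to\sigma\int_{-s}^s|\xi|^\beta|\hat w|^2\,d\xi$. So
$\K_s(u_n)/\psi(\ell)$ has the same limit. Since $\K\ge\K_s$, letting $s\to\infty$ proves
\eqref{e:lsc}.

(iii) \emph{Lower bound.} Choose a subsequence along which
$(\lambda_j(D_n)-\mu)/\psi(\ell)$ tends to its lower limit $\nu$. By (i), Proposition
\ref{p:comp} applies to the first $j$ orthonormal eigenfunctions of $D_n$. Along a further
subsequence their profiles converge. The limits are orthonormal, because the parts
$u_n^\perp$ tend to zero. Applying \eqref{e:lsc} to linear combinations, we get $q\le\nu$ on
the unit sphere of their span. Hence $\nu_j\le\nu$.

For $j=1$ the same argument shows that every limit point of the profiles of $\phi_1^{D_n}$
is a non-negative normalized minimizer of $q$. It therefore equals $w_*$.
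\end{proof}

\section{Eigenvalues of convex domains: explicit results}\label{s4}

We first compare $\phi_1$ with a function of one variable. For $D\in\Cl$ let
\[
 \Gamma(x)=\int_D\frac{\phi_1(z')}{(1+|x-x'|)^\gamma}\,dz',\qquad x\in\R .
\]
The lower bound below is a form of the one-jump estimate in \cite[Section 3]{CKW}.

\begin{lemma}\label{l:point}
For $D\in\Cl$ and $z=(x,y)\in D$,
\[
 c\,\delta_D(z)^\alpha\,\Gamma(x)\le\phi_1(z)\le C\,\delta_D(z)^{\alpha/2}\,\Gamma(x).
\]
\end{lemma}

\begin{proof}
Put $\delta=\delta_D(z)\le1$. There is a half-space $U\supset D$ with $\delta_U(z)=\delta$.
The upper bound follows from $\phi_1=e^{\lambda_1}P_1^D\phi_1$, $\lambda_1\le C$,
$p^D\le p^U$ and \eqref{e:cks}.

Let $0<\rho<\delta$. By Riesz's formula, the exit distribution of the process from
$B(z,\rho)$, started at $z$, has density
\[
 c\rho^\alpha(|z-z'|^2-\rho^2)^{-\alpha/2}|z-z'|^{-d}\ge c\rho^\alpha|z-z'|^{-\gamma},
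 \qquad|z-z'|>\rho .
\]
Since $\phi_1$ is the Green potential of $\lambda_1\phi_1\ge0$, the value $\phi_1(z)$
dominates the integral of $\phi_1$ against this density. Averaging over
$\rho\in(0,\delta)$ gives
\[
 \phi_1(z)\ge c\int\frac{(\delta\wedge|z-z'|)^{1+\alpha}}{\delta\,|z-z'|^\gamma}\phi_1(z')\,dz'
 \ge c\,\delta^\alpha\int\frac{\phi_1(z')}{(1+|z-z'|)^\gamma}\,dz' .
\]
Finally, $|z-z'|\le|x-x'|+2$ for $z'\in D$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T2}(a)$]
We first prove that, uniformly in $D\in\Cl$,
\begin{equation}\label{e:gap}
 \lambda_2-\lambda_1\simeq\psi(\ell),\qquad0\le\lambda_1-\mu\le C\psi(\ell).
\end{equation}
The inequality $\lambda_1\ge\mu$ is contained in \eqref{e:freq}. If one of the other bounds
fails, there is a sequence $D_n$ along which the corresponding ratio tends to $0$ or
$\infty$. Passing to a subsequence, we may assume that either $\ell_n\to\infty$ and
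\eqref{e:conv} holds, or $\ell_n$ is bounded.

The first case contradicts Theorem \ref{T:lim}, because $\nu_1<\nu_2<\infty$. In the second
case $\psi(\ell_n)$ is bounded below, and by Lemma \ref{l:geo} the diameters $R_n$ and the
eigenvalues $\lambda_2(D_n)$ are bounded. So only the lower bound for the gap is in
question. By Lemma \ref{l:point} and the Cauchy--Schwarz inequality,
$\|\phi_1\|_\infty\le C$. As in \cite{Kw1}, we apply \eqref{e:gsr} to $g=\phi_2/\phi_1$,
where $\phi_2$ is a normalized second eigenfunction:
\[
 \lambda_2-\lambda_1\ge\frac{A}{2R_n^\gamma\|\phi_1\|_\infty^2}
 \iint(g(z)-g(z'))^2\phi_1(z)^2\phi_1(z')^2\,dz\,dz'
 =\frac A{R_n^\gamma\|\phi_1\|_\infty^2}.
\]
This is again a contradiction, and \eqref{e:gap} is proved.

By \eqref{e:gap}, $Q(\phi_1)\le C\psi(\ell)$. So \eqref{e:pot} and Lemma \ref{l:geo}(3) give
$\int|x|\phi_1^2\,dz\le C\ell$. Hence there is $R_0=R_0(d,\alpha)$ with
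\begin{equation}\label{e:mass}
 \int_{|x|<R_0\ell}\phi_1^2\,dz\ge\frac12 .
\end{equation}
In particular $\|\phi_1\|_\infty\ge c\ell^{-1/2}$.

For the reverse inequality, note that by \eqref{e:psi}
\[
 \int_0^1\frac{\psi(\ell)}{\psi(\ell)+\Psi(\xi)}\,d\xi
 \le\frac1\ell+\int_{1/\ell}^1\psi(\ell\xi)\,d\xi\le\frac C\ell .
\]
The Fej\'er kernel is non-negative, is bounded below on $[-1,1]$, and has a bounded Fourier
transform supported in $[-1,1]$. Therefore, for every $x\in\R$,
\begin{align*}
 \int_{|x'-x|\le1}\phi_1(z')\,dz'&\le C\int_{-1}^1\|\tilde\phi_1(\xi,\cdot)\|_2\,d\xi\\
 &\le\frac{C}{\ell^{1/2}}\Big(\int\Big(1+\frac{\Psi(\xi)}{\psi(\ell)}\Big)
 \|\tilde\phi_1(\xi,\cdot)\|_2^2\,d\xi\Big)^{1/2}\le\frac C{\ell^{1/2}},
\end{align*}
where the last step uses \eqref{e:freq}. Summing over unit intervals gives
\begin{equation}\label{e:Gamma}
 \sup_x\Gamma(x)\le C\ell^{-1/2},
\end{equation}
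and Lemma \ref{l:point} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T2}(b)$]
Here $\beta=2$. Let $D_n\in\Cl$ have lengths $L_n\to\infty$. By Lemma \ref{l:geo}(3),
$\ell_n\to\infty$. To bound the lower limit we may assume that \eqref{e:conv} holds and that
$L_n/\ell_n\to a\in[1,\infty]$. By \eqref{e:psi}, $\psi(\ell_n)/\psi(L_n)\to a^2$. Hence, by
Theorem \ref{T:lim},
\[
 \frac{\lambda_2(D_n)-\lambda_1(D_n)}{\psi(L_n)}\longrightarrow a^2(\nu_2-\nu_1).
\]
If $a=\infty$, this limit is infinite. Otherwise $|J|\le a$.

Lavine's theorem \cite{La} states that the Dirichlet gap of $-d^2/dt^2+U$, with $U$ convex on
a compact interval of length $s$, is at least $3\pi^2/s^2$. Apply it to compact intervals
increasing to $J$. Their eigenvalues converge to those of $J$, since $C_c^\infty(J)$ is a
core. We get $\nu_2-\nu_1\ge3\pi^2\sigma/a^2$, which is the required lower bound.

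For $(0,L)\times B$ we have $\ell=L$, $J=(0,1)$ and $W=0$ on $J$. Thus the limit is
$3\pi^2\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T1}$]
Since $R\ge2r$, the right-hand side is comparable to $r^{-\alpha}\psi(R/r)$. Both sides scale
in the same way, so by Lemma \ref{l:geo} we may take $D\in\Cl$. Then $c\le r\le1$ and
$\ell\le L\le R/r$. Theorem \ref{T2}$(a)$ gives
$\lambda_2-\lambda_1\ge c\psi(\ell)\ge cr^{-\alpha}\psi(R/r)$. For the rectangle
$(0,L)\times(-1,1)$ we have $r=1$ and $\ell=L\simeq R$.
\end{proof}

\section{Estimates for ground state on double cones}\label{s5}

In this section $D=D_H$, and $H$ is always large. We have $\ell=2H\psi(\ell)$, so
$\ell\to\infty$ as $H\to\infty$. Also, \eqref{e:conv} holds with $W(t)=2|t|$. We abbreviate
$\psi=\psi(\ell)$, and put
\[
 T=\frac1{8\psi},\qquad\varepsilon=\frac{\ell^{1-\gamma}}\psi,\qquad\rho_t=1-2t\psi .
\]
Thus $\rho_t$ is the radius of the section at $x=t\ell\ge0$, and $\rho_t\ge1/2$ for
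$t\le T+1$. By \eqref{e:psi},
\begin{equation}\label{e:range}
 \ell/8\le T\le\ell^2,\qquad\ell^{-\gamma}\le\varepsilon\le1 .
\end{equation}
Moreover, $\varepsilon\to0$ as $H\to\infty$ if $\gamma\ge3$. Define
\[
 u=\ell^{1/2}\phi_1,\qquad G(t)=\ell^{1/2}\Gamma(t\ell),\qquad
 M(t)=\sup_{s\ge t}G(s),\qquad F(t)=\varepsilon t^{-\gamma-1}.
\]
The functions $G$ and $M$ are continuous, $G$ is even, and $G\le C$ by \eqref{e:Gamma}. Let
$\varrho(z)=1-|x|/H-|y|$, which is comparable to $\delta_D(z)$ on $D$. Lemma \ref{l:point}
reads
\begin{equation}\label{e:two}
 c_0\,\varrho(z)^\alpha G(x/\ell)\le u(z)\le C_0\,\varrho(z)^{\alpha/2}G(x/\ell),\qquad z\in D .
\end{equation}

\begin{theorem}\label{T:cone}
There are constants $t_0,c_1,C_1>0$ such that, for all large $H$ and $t_0\le t\le T$,
\begin{align}
 M(t)&\le C_1t^{-\gamma},\label{e:rough}\\
 M(t+3)&\le C_1\big(t^{-1}M(t)+F(t)\big),\label{e:rec}\\
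 u(t\ell,0)&\ge c_1F(t).\label{e:low}
\end{align}
\end{theorem}

Here $F(t)$ is the product of the exit term $(t\psi)^{-1}$ and the term
$\ell(t\ell)^{-\gamma}$ for returning to the middle of $D$ in one jump. By \eqref{e:rec}, $M$
falls very fast as long as it is much larger than $F$. By \eqref{e:low}, this fall stops at
the level $F$. We first show that such a profile is incompatible with convexity, and then
prove Theorem \ref{T:cone}.

\begin{proof}[Proof of Theorem $\ref{T3}$]
$(a)$ By \eqref{e:mass} there are a constant $c_2>0$ and a point $z_0$ with $|x_0|<R_0\ell$ and
$u(z_0)\ge c_2$. By \eqref{e:two} and \eqref{e:rough} we can fix $s>R_0$, independent of $H$,
such that $u\le c_2/2$ on $\{x=s\ell\}$. Let $z'=(T\ell,0)$. By \eqref{e:low} and
\eqref{e:range}, $u(z')\ge\ell^{-C}$. The segment from $z_0$ to $z'$ meets $\{x=s\ell\}$ at
$(1-\vartheta)z_0+\vartheta z'$, with $\vartheta=O(1/\ell)$. Log-concavity would give
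\[
 c_2/2\ge c_2^{1-\vartheta}\ell^{-C\vartheta}.
\]
This is false for large $H$, as the right-hand side tends to $c_2$.

$(b)$ Put $c_3=2^{-\gamma-1}c_1$. Choose $\delta\in(0,1/4)$ with
\begin{equation}\label{e:delta}
 2C_0C_1(2\delta)^{\alpha/2}<c_3 .
\end{equation}
Then choose $\Lambda\ge t_0$ with
\begin{equation}\label{e:Lambda}
 \Lambda>5C_1,\qquad c_0\delta^\alpha\Lambda\ge c_3,\qquad\Lambda\ge3+4/\delta,\qquad
 (1+3/\Lambda)^{\gamma+1}\le2 .
\end{equation}
These choices do not depend on $H$. Let $Z(t)=M(t)/F(t)$.

We have $u\le C_0M(\Lambda)$ on $\{x\ge\Lambda\ell\}$. By Theorem \ref{T:lim},
$u(\ell t,y)\to w_*(t)\varphi(y)$ in $L^2$, and $w_*>0$ on $\R$ by Lemma \ref{l:lim}. Hence
$\liminf_{H\to\infty}M(\Lambda)>0$. Since $\varepsilon\to0$, it follows that
$Z(\Lambda)>\Lambda$ for large $H$.

On the other hand, \eqref{e:rec} and \eqref{e:Lambda} give
\[
 Z(t+3)\le2C_1\big(t^{-1}Z(t)+1\big)\le\tfrac12Z(t)+2C_1,\qquad\Lambda\le t\le T .
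\]
As $Z(\Lambda)=O(\ell^\gamma)$, after $O(\log\ell)$ steps we have $Z\le5C_1<\Lambda$. By
continuity and \eqref{e:range}, for large $H$ there is $t\in(\Lambda,T/2)$ with
$M(t)=\Lambda F(t)$. For this $t$, \eqref{e:rec} yields
\begin{equation}\label{e:drop}
 M(t+3)\le2C_1F(t)<M(t).
\end{equation}
Consequently $G(s)=\Lambda F(t)$ for some $s\in[t,t+3]$.

Fix a unit vector $e\in\R^m$, and consider the points
\[
 z_1=\big(s\ell,(\rho_s-\delta)e\big),\qquad z_3=(2t\ell,0)
\]
of $D$. We have $\varrho(z_1)=\delta$. By \eqref{e:two}, \eqref{e:Lambda} and \eqref{e:low},
\[
 u(z_1)\ge c_0\delta^\alpha\Lambda F(t)\ge c_3F(t),\qquad u(z_3)\ge c_1F(2t)=c_3F(t).
\]
Let $z_2=(1-\vartheta)z_1+\vartheta z_3$ have first coordinate $(t+4)\ell$. Then
\[
 0<\vartheta=\frac{t+4-s}{2t-s}\le\frac4{t-3}\le\delta .
\]
The function $\varrho$ is affine on the segment from $z_1$ to $z_3$, so
$\varrho(z_2)\le2\delta$. By \eqref{e:two}, \eqref{e:drop} and \eqref{e:delta},
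\[
 u(z_2)\le C_0(2\delta)^{\alpha/2}\,2C_1F(t)<c_3F(t).
\]
Thus $\{u\ge c_3F(t)\}$ is not convex.

For the last assertion, fix $H$. In both cases we have found $\vartheta\in(0,1)$ such that a
strict inequality between the values of $\phi_1$ at $z$, $z'$ and
$(1-\vartheta)z+\vartheta z'$ holds on a non-empty open set of pairs $(z,z')$. If convex
domains converge to $D_H$, their ground states converge to $\phi_1$ in $L^2$, hence a.e.\ along
a subsequence. For almost every pair $(z,z')$ they then converge at all three points. So they
eventually satisfy the same strict inequality. Since the sequence was arbitrary, the
assertion follows.
\end{proof}

\subsection{Upper bounds}
Let $\Lo=(-\Delta)^{\alpha/2}-\lambda_1$, so that $\Lo u=0$ in $D$. A function of $y$ alone has
the same fractional Laplacian in $\R^d$ as in $\R^m$. By \cite{Ge}, a suitable constant multiple
$\tau(y)$ of $(1-|y|^2)_+^{\alpha/2}$ satisfies $(-\Delta)^{\alpha/2}\tau=1$ in $B$. Since
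$\varphi\simeq\tau$ and $\lambda_1\le C$, we can fix $\kappa=\kappa(d,\alpha)>0$ with
$\kappa\lambda_1\tau\le\alpha\mu\varphi$. Put
\[
 \theta_t(y)=(\varphi+\kappa t\psi\,\tau)(y/\rho_t),\qquad U_t=D\cap\{x>(t+1)\ell\}.
\]
For $0\le t\le T$ we have $c(\rho_t-|y|)_+^{\alpha/2}\le\theta_t(y)\le C$.

\begin{lemma}\label{l:bar}
There is a constant $t_*\ge1$ such that the following hold for $t_*\le t\le T$.
\begin{itemize}
\item[(1)] $\Lo\theta_t\ge\kappa t\psi$ on $\{|y|<\rho_t\}$.
\item[(2)] Let $U\subset U_t$ be open. Let $v$ be bounded and measurable on $\R^d$, continuous
on $\overline U$, and $C^2$ in $U$. If $\Lo v\le0$ in $U$ and $v\le0$ off $U$, then $v\le0$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{e:gap}, $\mu\rho_t^{-\alpha}-\lambda_1\ge2\alpha\mu t\psi-C\psi\ge\alpha\mu t\psi$ when
$t\ge t_*$ and $t_*$ is large. With $\varphi$ and $\tau$ evaluated at $y/\rho_t$, the choice of
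$\kappa$ gives
\[
 \Lo\theta_t=(\mu\rho_t^{-\alpha}-\lambda_1)\varphi+\kappa t\psi(\rho_t^{-\alpha}-\lambda_1\tau)
 \ge\kappa t\psi .
\]
For (2), note that $\theta_t>0$ on the compact set $\overline U$. Suppose that
$a=\max_{\overline U}v/\theta_t>0$. The maximum is attained at a point $z\in U$. The function
$v-a\theta_t$ is non-positive on $\R^d$ and vanishes at $z$. Hence
$\Lo v(z)\ge a\Lo\theta_t(z)>0$, a contradiction.
\end{proof}

\begin{lemma}\label{l:prod}
Let $\theta$ be bounded and measurable on $\R^m$, zero off $B$, and $C^2$ near $y$. Let
$\chi\in C^2(\R)$ be bounded together with $\chi''$, and put $\chi_t(x)=\chi(x/\ell-t)$. Then,
for all $x$ and $t$,
\[
 \big|\Lo(\chi_t\theta)(x,y)-\chi_t(x)\Lo\theta(y)\big|
 \le C\psi\,\|\theta\|_\infty\big(\|\chi\|_\infty+\|\chi''\|_\infty\big).
\]
\end{lemma}

\begin{proof}
The difference equals
$A\,\mathrm{p.v.}\int\theta(y')(\chi_t(x)-\chi_t(x'))|z-z'|^{-\gamma}\,dz'$. We have
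\begin{equation}\label{e:j}
 \int_B(s^2+|y-y'|^2)^{-\gamma/2}\,dy'\le Cj(s),\qquad j(s):=|s|^{-1-\alpha}\wedge|s|^{-\gamma}.
\end{equation}
Pairing $x'=x+s$ with $x'=x-s$ produces a second difference of $\chi_t$. It remains to note
that
\[
 \int_0^\infty\Big(1\wedge\frac{s^2}{\ell^2}\Big)j(s)\,ds
 \le C\Big(\ell^{-2}+\ell^{-2}\int_1^\ell s^{2-\gamma}\,ds+\ell^{1-\gamma}\Big)\le C\psi .
 \qedhere
\]
\end{proof}

The next result is the counterpart of the shell recursion in \cite[Section 6]{CKW}. Let
\[
 S(t)=\int_\R G(s)(1+|t-s|)^{-\gamma}\,ds .
\]

\begin{proposition}\label{p:step}
For $t_*\le t\le T$,
\[
 M(t+3)\le Ct^{-1}\big(M(t)+\varepsilon S(t)\big).
\]
\end{proposition}

\begin{proof}
Let $u_1=u\I_{\{x\ge t\ell\}}$. For $z\in U_t$, the equation $\Lo u(z)=0$ and \eqref{e:two} give
\[
 \Lo u_1(z)=A\int_{x'<t\ell}\frac{u(z')}{|z-z'|^\gamma}\,dz'
 \le C\ell^{1-\gamma}S(t)=C\varepsilon\psi S(t).
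\]
Fix a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. By
Lemmas \ref{l:bar}(1) and \ref{l:prod}, $\Lo(\chi_t\theta_t)\ge-C\psi$ in $U_t$. On
$D\cap\{x\ge t\ell\}$ we have $\varrho(z)\le\rho_t-|y|$. So \eqref{e:two} gives
$u_1\le C_2M(t)\theta_t$ on $\R^d$ for some constant $C_2$. Consider
\[
 v=u_1-C_2M(t)\chi_t\theta_t-C_3t^{-1}\big(M(t)+\varepsilon S(t)\big)\theta_t .
\]
Off $U_t$, either $u_1=0$ or $\chi_t=1$, and so $v\le0$. In $U_t$,
\[
 \Lo v\le\psi\Big(C\varepsilon S(t)+CC_2M(t)-\kappa C_3\big(M(t)+\varepsilon S(t)\big)\Big)\le0
\]
if the constant $C_3$ is large. By Lemma \ref{l:bar}(2), $v\le0$. In particular,
\[
 u\le Ct^{-1}\big(M(t)+\varepsilon S(t)\big)\qquad\text{on }\{x\ge(t+2)\ell\}.
\]
Now let $s\ge t+3$, and split $G(s)=\int u(z')(1+|s\ell-x'|)^{-\gamma}\,dz'$ at
$x'=(t+2)\ell$. The last display bounds the part $x'\ge(t+2)\ell$. By \eqref{e:two}, the other
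part is at most $C\ell^{1-\gamma}S(t)=C\varepsilon\psi S(t)$, and $\psi\le1/t$.
\end{proof}

\begin{proof}[Proof of \eqref{e:rough} and \eqref{e:rec}]
Let $g(s)=(1+(|s|\wedge T))^{-\gamma}$ and $N=\sup_sG(s)/g(s)<\infty$. For $t\ge0$ we have
$M(t)\le Ng(t)$. We also have $S(t)\le CNg(t)$, because
$g(s)\simeq(1+|s|)^{-\gamma}+(1+T)^{-\gamma}$ and the convolution of $(1+|s|)^{-\gamma}$ with
itself is at most $C(1+|s|)^{-\gamma}$.

Let $t_*\le t_1\le T$ and $s\ge t_1+3$. Proposition \ref{p:step} with $t=(s-3)\wedge T$ gives
\[
 G(s)\le M(t+3)\le C_4t_1^{-1}Ng(s).
\]
Take $t_1=t_*+2C_4$, which is allowed for large $H$. Since $G$ is even and $G\le C$, we get
$N\le N/2+C$. Hence $N\le C$, which proves \eqref{e:rough}. It also gives $S(t)\le Ct^{-\gamma}$
for $1\le t\le T$. Inserting this in Proposition \ref{p:step} proves \eqref{e:rec}.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of \eqref{e:low}]
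Take $t_0=t_*+R_0+2$, and let $t_0\le t\le T$. The cylinder
\[
 U=\{(x,y):|x/\ell-t|<1,\ |y|<\rho_{t+1}\}
\]
is contained in $U_{t-2}$. Let $u_1=u\I_{\{x\ge R_0\ell\}}$. From \eqref{e:mass} and $u\le C$ we
get $\int_{|x|<R_0\ell}u\,dz\ge c\ell$. Hence, for $z\in U$,
\[
 \Lo u_1(z)=A\int_{x'<R_0\ell}\frac{u(z')}{|z-z'|^\gamma}\,dz'
 \ge c\,\ell(t\ell)^{-\gamma}=c\,t\psi F(t).
\]
Fix $\chi\in C_c^\infty((-1,1))$ with $0\le\chi\le1$ and $\chi(0)=1$. The function
$h(z)=\chi_t(x)\varphi(y/\rho_{t+1})$ vanishes off $U$. By Lemma \ref{l:prod} and
$\lambda_1\ge\mu$, in $U$ we have
\[
 \Lo h\le\mu(\rho_{t+1}^{-\alpha}-1)h+C\psi\le Ct\psi .
\]
So, for a small constant $c'>0$, the function $v=c'F(t)h-u_1$ satisfies the assumptions of Lemma
\ref{l:bar}(2), with $t-2$ in place of $t$. Therefore $u(t\ell,0)\ge c'\varphi(0)F(t)$. This
completes the proof of Theorem \ref{T:cone}.
\end{proof}

\section{Appendix: General convex domains in higher dimensions}

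For domains in $\Cl$, the first eigenvalue of the section is a convex function of $x$. For a
general convex domain in dimension $d\ge3$ this is a Brunn--Minkowski inequality. The next
result shows that it cannot be avoided.

\begin{proposition}
Let $d\ge3$. Suppose that $\lambda_2-\lambda_1\ge cr^{2-\alpha}R^{-2}$ for all bounded convex
domains in $\R^d$ with inradius $r$ and diameter $R$. Then $\lambda_1^{-1/\alpha}$ is concave under
Minkowski combinations of bounded convex domains in $\R^{d-1}$.
\end{proposition}

\begin{proof}
Let $K_t=(1-t)K_0+tK_1\subset\R^{d-1}$ and $\Lambda(t)=\lambda_1(K_t)$. By homogeneity it suffices
to prove $\Lambda(t)\le\max\{\Lambda(0),\Lambda(1)\}$ for all $K_0,K_1$. Suppose that this fails.
Since $\Lambda$ is continuous, after passing to a subinterval we may assume that
$\Lambda(t)>\Lambda(0)=\Lambda(1)$ for $0<t<1$. Constants may now depend on $K_0$ and $K_1$. For
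$|a|\le1/4$ and large $L$, the convex domains
\[
 \Omega_a=\{(x,y):x/L\in(0,1)\cap(a,1+a),\ y\in K_{x/L}\}
\]
have $r\simeq1$ and $R\simeq L$.

Use test functions $w(x/L)v(y)$, where $v\in C_c^\infty(K_0)$ and $w$ is supported near $0$, or
$v\in C_c^\infty(K_1)$ and $w$ is supported near $1$. Since $k(\xi,\eta)\le|\xi|^\alpha$, they give
$\limsup_{L\to\infty}\sup_a\lambda_1(\Omega_a)\le\Lambda(0)$. Since $k\ge0$, we also have
$\lambda_1(\Omega_a)\ge\int\Lambda(x/L)\phi_1^2\,dz$. Hence
\[
 \omega:=\int_{1/5\le x/L\le4/5}\phi_1^2\,dz\longrightarrow0\qquad\text{uniformly in }a .
\]
Thus $\int_{x<L/2}\phi_1^2\,dz$ is close to $0$ for $a=1/4$, and close to $1$ for $a=-1/4$. By
continuity we can choose $a=a(L)$ so that it equals $1/2$.

Let $g(z)=-1$ for $x\le L/3$ and $g(z)=1$ for $x\ge2L/3$, with $g$ affine in between. Its variance
under $\phi_1^2\,dz$ tends to $1$. Put $n(x)=\|\phi_1(x,\cdot)\|_2$. We apply \eqref{e:gsr} to $g$
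minus its mean, and estimate the integrals in $y,y'$ by Schur's test and \eqref{e:j}, with a
larger ball in place of $B$. This gives
\begin{align*}
 \lambda_2-\lambda_1&\le C\iint(g(x)-g(x+s))^2\,n(x)n(x+s)j(s)\,dx\,ds\\
 &\le\frac C{L^2}\Big(\omega\int_\R s^2j(s)\,ds+\int_{|s|>L/10}s^2j(s)\,ds\Big).
\end{align*}
As $\gamma>3$, the function $s^2j(s)$ is integrable. So $\lambda_2-\lambda_1=o(L^{-2})$, contrary to
the assumption.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} B.~Andrews and J.~Clutterbuck, Proof of the fundamental gap conjecture,
\emph{J. Amer. Math. Soc.} \textbf{24} (2011), 899--916.

\bibitem{BK1} R.~Ba\~nuelos and T.~Kulczycki, The Cauchy process and the Steklov problem,
\emph{J. Funct. Anal.} \textbf{211} (2004), 355--423.

\bibitem{BK2} R.~Ba\~nuelos and T.~Kulczycki, Spectral gap for the Cauchy process on convex,
symmetric domains, \emph{Comm. Partial Differential Equations} \textbf{31} (2006), 1841--1878.

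\bibitem{BKM} R.~Ba\~nuelos, T.~Kulczycki and P.~J.~M\'endez-Hern\'andez, On the shape of the
ground state eigenfunction for stable processes, \emph{Potential Anal.} \textbf{24} (2006), 205--221.

\bibitem{BRSS} W.~Bao, X.~Ruan, J.~Shen and C.~Sheng, Fundamental gaps of the fractional
Schr\"odinger operator, \emph{Commun. Math. Sci.} \textbf{17} (2019), 447--471.

\bibitem{BL} H.~J.~Brascamp and E.~H.~Lieb, On extensions of the Brunn--Minkowski and
Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an
application to the diffusion equation, \emph{J. Funct. Anal.} \textbf{22} (1976), 366--389.

\bibitem{CKW} X.~Chen, P.~Kim and J.~Wang, Intrinsic ultracontractivity and ground state estimates
of non-local Dirichlet forms on unbounded open sets, \emph{Comm. Math. Phys.} \textbf{366} (2019),
67--117. Section numbers refer to the arXiv version of June 2017.

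\bibitem{CKS} Z.-Q.~Chen, P.~Kim and R.~Song, Heat kernel estimates for the Dirichlet fractional
Laplacian, \emph{J. Eur. Math. Soc.} \textbf{12} (2010), 1307--1329.

\bibitem{DK} B.~Dyda and T.~Kulczycki, Spectral gap for stable process on convex planar double
symmetric domains, \emph{Potential Anal.} \textbf{27} (2007), 101--132.

\bibitem{FS} L.~Friedlander and M.~Solomyak, On the spectrum of the Dirichlet Laplacian in a narrow
strip, \emph{Israel J. Math.} \textbf{170} (2009), 337--354.

\bibitem{GMS} B.~Georgiev, M.~Mukherjee and S.~Steinerberger, A spectral gap estimate and
applications, \emph{Potential Anal.} \textbf{49} (2018), 635--645.

\bibitem{Ge} R.~K.~Getoor, First passage times for symmetric stable processes in space,
\emph{Trans. Amer. Math. Soc.} \textbf{101} (1961), 75--90.

\bibitem{GJ} D.~Grieser and D.~Jerison, The size of the first eigenfunction of a convex planar
domain, \emph{J. Amer. Math. Soc.} \textbf{11} (1998), 41--72.

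\bibitem{J} D.~Jerison, The diameter of the first nodal line of a convex domain,
\emph{Ann. of Math.} \textbf{141} (1995), 1--33.

\bibitem{KK} K.~Kaleta and T.~Kulczycki, Intrinsic ultracontractivity for Schr\"odinger operators
based on fractional Laplacians, \emph{Potential Anal.} \textbf{33} (2010), 313--339.

\bibitem{Kw1} M.~Kwa\'snicki, Spectral gap estimate for stable processes on arbitrary bounded open
sets, \emph{Probab. Math. Statist.} \textbf{28} (2008), 163--167.

\bibitem{Kw2} M.~Kwa\'snicki, Intrinsic ultracontractivity for stable semigroups on unbounded open
sets, \emph{Potential Anal.} \textbf{31} (2009), 57--77.

\bibitem{La} R.~Lavine, The eigenvalue gap for one-dimensional convex potentials,
\emph{Proc. Amer. Math. Soc.} \textbf{121} (1994), 815--821.

\bibitem{RS} X.~Ros-Oton and J.~Serra, The Dirichlet problem for the fractional Laplacian:
regularity up to the boundary, \emph{J. Math. Pures Appl.} \textbf{101} (2014), 275--302.

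\bibitem{SWYY} I.~M.~Singer, B.~Wong, S.-T.~Yau and S.~S.-T.~Yau, An estimate of the gap of the first
two eigenvalues in the Schr\"odinger operator, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}
\textbf{12} (1985), 319--333.
\end{thebibliography}
\end{document}
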